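\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\psl}{p\!\!\!/}

\begin{document}

\title{On exactly transverse $W^\pm$ and $Z$ fields in effective theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective interactions containing the divergence of a massive vector field can be exchanged for other interactions. We determine when the fields can be chosen so that, to first order in their coefficients, such terms may simply be dropped. For the $Z$ this is always possible, at every loop order. The on-shell divergence of the $W$ can always be made quartic in the fields, and for the observed spectrum no local redefinition does better. In the Standard Model with arbitrary Yukawa matrices it can be made to vanish if and only if these matrices are custodially symmetric.
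\end{abstract}

\maketitle

Searches for physics beyond the Standard Model are interpreted largely through effective Lagrangians, and each such analysis begins by deciding which operators may be left out. The customary list of vector-boson couplings~\cite{HPZH} omits those containing the divergence of a $W$ or $Z$ field, because the currents of light fermions are nearly conserved. That reason fails for the top quark, and some parameterizations therefore restore these couplings~\cite{GLR}.

Einhorn and Wudka~\cite{EW} used the equations of motion to exchange such operators for others without a divergence factor, and concluded that they have no physical effects. The exchange is now understood to all orders~\cite{CPV} and is built into the construction of operator bases~\cite{HLMM}. But an operator that can be exchanged cannot in general be dropped. In the Standard Model, for instance, $h\,\partial\cdot Z$ is exchanged for terms that include the observable coupling $m_t h\,\bar t i\gamma_5t$. We ask whether a better choice of $W$, $Z$ and photon fields makes the divergences themselves vanish on shell, so that nothing has to be put in their place.

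Say that a vector field has \emph{order} $n$ if the equations of motion reduce its covariant divergence to terms with $n$ or more fields, and no further. Call it \emph{transverse} if they reduce the divergence to zero. The usual $W$ and $Z$ have order two. We will prove the following.
\begin{itemize}
\item[(I)] In any effective theory of vectors, scalars and spin-$\frac12$ fermions, the fields can be chosen so that every massive vector has order at least four and every neutral one is transverse. One insertion of any operator containing $\partial\cdot Z$ then contributes nothing to the S-matrix, at any loop order.
\item[(II)] The number four is optimal. For the observed spectrum, with any effective interactions that leave a nonzero tree amplitude for $t\to bW$, the $W$ has order at most four for every choice of fields. For every choice, some operator containing $D\cdot W$ changes a tree amplitude.
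\item[(III)] Consider the Standard Model with arbitrary Dirac mass matrices $m_u$, $m_d$, $m_\nu$, $m_e$, written in the weak basis. A transverse $W$ field exists if and only if
\begin{equation}
m_um_u^\dagger=m_dm_d^\dagger,\qquad m_\nu m_\nu^\dagger=m_em_e^\dagger .
\label{cust}
\end{equation}
Otherwise the highest attainable order is four.
\end{itemize}
We obtain (II) from a criterion valid for any gauge group.

The closest earlier work on transversality is that of Ogievetskii and Polubarinov~\cite{OP}, who imposed $\partial\cdot V=0$ on Lagrangians with dimensionless couplings and deduced a symmetry of Yang--Mills type. Two other known ideas are used below. First, the antisymmetric-tensor description of a vector makes its coupling to a source transverse at the price of contact terms~\cite{tensor}. The neutral case of (I) extends this to arbitrary interactions. Second, a massive vector field can be identified with a conserved or covariantly conserved current~\cite{FCI}, which in the $SU(2)$ Higgs model is the current of the custodial symmetry~\cite{SSVZ,Dudal}. This gives the sufficiency of (\ref{cust}). To our knowledge the construction for charged fields in (I), the obstruction (II) and the necessity of (\ref{cust}) are new.

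We rely on two standard facts~\cite{redef,CPV}. An invertible local perturbative redefinition of the fields leaves the S-matrix unchanged. An operator that vanishes by the equations of motion does not change the S-matrix at first order in its coefficient. Loops are regulated dimensionally.

We use the unitary gauge for the broken generators. This is no restriction, because restoring the Goldstone fields makes every operator below invariant under the broken transformations~\cite{BL}. In particular, transversality is not a gauge condition. The Landau gauge only moves the question to the Goldstone fields~\cite{EW}.

Let $H$ be the unbroken gauge group, compact and connected. Write $D_\mu=\partial_\mu+\cA_\mu$ and $F_{\mu\nu}=[D_\mu,D_\nu]$, where $\cA_\mu=\sum_ag_aT^aA^a_\mu$ with anti-Hermitian $T^a$. The other fields are massive vectors $V$ in real multiplets of $H$, scalars $\varphi$ and fermions $\psi$. A vector is neutral if all $T^a$ annihilate it. We denote the fields, finite in number and measured from the vacuum, by $\Phi^i$.

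A \emph{local operator} is a formal power series in the fields whose term of each degree is a polynomial in the fields and their derivatives, with constant coefficients. It is $O(\Phi^n)$ if it has no term of degree below $n$. The Lagrangian is any real, Lorentz- and gauge-invariant local operator that begins with canonical Maxwell, Proca, Klein--Gordon and Dirac (or Weyl) terms.\footnote{An effective Lagrangian has this form at any fixed order in the inverse heavy scale, once its quadratic part has been put in canonical form.} Let $E_i=\delta S/\delta\Phi^i$. We write $\cO\approx0$ if $\cO$ is a covariant combination of the $E_i$ and their covariant derivatives, with local coefficients and finitely many terms at each degree.

By a \emph{choice of fields} we mean
\begin{equation}
\cA'=\cA+cV+O(\Phi^2),\qquad (V',\varphi',\psi')=(V,\varphi,\psi)+O(\Phi^2),
\label{basis}
\end{equation}
where $c$ is constant and the added terms are covariant local operators. This change can be inverted degree by degree, and it preserves the relation $\approx$. The order of a multiplet $V'$ is the supremum of the $n$ for which $D'\cdot V'\approx O(\Phi^n)$, where $D'=\partial+\cA'$. The multiplet is transverse if $D'\cdot V'\approx0$.

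\medskip
To prove (I), write the equations of motion of the gauge fields and of a multiplet of mass $M$ as
\begin{equation}
[D^\mu,F_{\mu\nu}]\approx j_\nu,\qquad (PV)_\mu+M^2V_\mu\approx K_\mu ,
\label{eom}
\end{equation}
where
\begin{equation}
(PV)_\mu=D^\nu(D_\nu V_\mu-D_\mu V_\nu)+F_{\mu\nu}V^\nu .
\end{equation}
The sources $j$ (valued in the Lie algebra of $H$) and $K$ collect all the remaining terms. Both are covariant and $O(\Phi^2)$. The divergence of the first term of $PV$ is $-F^{\mu\nu}D_\mu V_\nu$, which gives the familiar identity of linearized Yang--Mills theory,
\begin{equation}
D\cdot PV=[D^\mu,F_{\mu\nu}]V^\nu .
\label{YM}
\end{equation}

Suppose first that all charged vectors have the same mass, as in the electroweak theory, and set
\begin{equation}
V'=V-\frac{K}{M^2},\qquad \cA'=\cA+\frac{j}{M^2}.
\label{shift}
\end{equation}
By (\ref{eom}), $V'\approx-PV/M^2$, so (\ref{YM}) gives $D\cdot V'\approx-j\cdot V/M^2$. Adding $j\cdot V'/M^2$ we find, to all orders in the fields,
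\begin{equation}
D'\cdot V'\approx-\frac{j_\mu K^\mu}{M^4}=O(\Phi^4).
\label{quartic}
\end{equation}
For the $W$, what remains is the product of the electromagnetic and charged weak sources.

If there are several masses, choose a real polynomial $\pi$ with $\pi(-M^2)=1/M^2$ for each of them, and put $\cA'=\cA+\pi(D^2)j$. For a given multiplet we may write $\pi(D^2)j=j/M^2+(D^2+M^2)y$, with $y$ local and $O(\Phi^2)$. Take
\begin{equation}
V'_\mu=V_\mu-\frac{K_\mu}{M^2}-(D_\mu y_\nu)V^\nu+y_\nu D_\mu V^\nu .
\end{equation}
The same computation gives $D'\cdot V'\approx y_\nu(D^2+M^2)V^\nu+O(\Phi^4)$. Equations (\ref{eom}) and (\ref{YM}) imply $D\cdot V\approx O(\Phi^2)$, and hence $(D^2+M^2)V\approx O(\Phi^2)$. So the order is again at least four.

Next we redefine only the neutral vectors, which leaves these results intact. Call them $Z$, suppressing their index, and put $Z_{\mu\nu}=\partial_\mu Z_\nu-\partial_\nu Z_\mu$ and $\hat Z_\mu=-\partial^\nu Z_{\nu\mu}/M^2$. Suppose that, apart from the mass term, the Lagrangian depends on $Z$ only through $Z_{\mu\nu}$, up to an invariant remainder $\cL_n=O(\Phi^n)$. This holds initially with $n=3$. Up to a total derivative,
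\begin{equation}
\cL_n(Z)-\cL_n(\hat Z)=Y^\mu\left(\partial^\nu Z_{\nu\mu}+M^2Z_\mu\right),\qquad
Y^\mu=\frac1{M^2}\int_0^1\!dt\,\frac{\delta S_n}{\delta Z_\mu}\bigg|_{\hat Z+t(Z-\hat Z)},
\end{equation}
where $S_n=\int\cL_n$. The operator $Y$ is gauge invariant and $O(\Phi^{n-1})$. Under $Z\to Z-Y$, the first variation of the Proca Lagrangian cancels the right-hand side, and all other changes are $O(\Phi^{n+1})$. Since $\cL_n(\hat Z)$ contains $Z$ only through $Z_{\mu\nu}$, we have raised $n$ by one. Each degree is altered only finitely often, so the iteration defines a choice of fields in which
\begin{equation}
\cL=\tfrac12M^2Z_\mu Z^\mu+\tilde\cL(Z_{\mu\nu},\text{other fields}).
\label{normal}
\end{equation}
The divergence of the $Z$ equation is now exactly $M^2\partial\cdot Z$, so $Z$ is transverse.

After integration by parts, an operator containing $\partial\cdot Z$ has the form $X\,\partial\cdot Z$. Insert it once in any diagram built from (\ref{normal}), and follow the line leaving the factor $\partial\cdot Z$. If the line is external, it gives $k\cdot\epsilon=0$. Otherwise its propagator is contracted to
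\begin{equation}
k^\mu\,\frac{-i\,(g_{\mu\nu}-k_\mu k_\nu/M^2)}{k^2-M^2}=\frac{ik_\nu}{M^2}.
\end{equation}
Every vertex of (\ref{normal}) annihilates $k_\nu$ on each of its $Z$ legs. The same is then true of the one-particle-irreducible diagrams and of their minimal counterterms. The only remaining possibility is that the line returns to $X$. Its loop integrand is then a polynomial, and the integral vanishes. This proves (I).

\medskip
Before turning to (II) we show what the order measures, dropping the primes for the moment. If $D\cdot V\approx\cO=O(\Phi^n)$ and $X=O(\Phi^l)$, one insertion of $X^aD\cdot V^a$ is equivalent to one of $X^a\cO^a$. It therefore affects no tree amplitude with fewer than $n+l$ legs. Conversely, \emph{if the order $n$ is finite, some invariant operator $X^aD\cdot V^a$ changes a tree amplitude.}

To see this, note that $n\ge2$ and that the leading term $\cO_n$ is a polynomial in $V$, $\varphi$, $\psi$, the linearized field strengths and their derivatives. Modulo the free equations these variables reduce to their parts that are totally symmetric in dotted and in undotted spinor indices~\cite{HLMM}. For each field those parts form inequivalent irreducible Lorentz representations, none of which vanishes on plane waves. Their values at a point can thus be prescribed independently by superposing positive-energy waves. If $\cO_n$ vanished on all such superpositions it would be a combination of the free equations, and subtracting the covariant form of that combination would raise the order. Hence some component $\cO_n^a$ has a nonzero form factor on $n$ incoming particles.

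Take $X_0^a=V^{a\mu}\partial_\mu(V^b\cdot V^b)^N$, of degree $l=2N+1>n$. It has a nonzero form factor on $l$ outgoing particles of type $a$. By analyticity, each of the two form factors is nonzero for an open dense set of squared invariant masses $s$ above threshold. We can therefore choose generic momenta, conserving the total, at which both are nonzero.

Let $I$ run over the sets of $l$ legs other than the outgoing set, and let $p_I$ be the momentum carried by $I$. Such a set contains incoming legs of invariant mass $\mu_1\le\sqrt s$ and outgoing legs of invariant mass $0<\mu_2<\sqrt s$. Thus $p_I^2\le(\mu_1-\mu_2)^2<s$. Using these fixed numbers, define $X=\prod_I(D^2+p_I^2)X_0$. The amplitude on our $n+l$ legs comes from the contact vertex of $X^a\cO^a$ alone. Every assignment of legs to $X$ vanishes except the outgoing one, which gives the product of the two form factors times $\prod_I(p_I^2-s)\ne0$. This proves the converse.

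\medskip
We now derive a Ward identity that must hold whenever the order exceeds four. By the \emph{charge} of a field component we mean its weight $\lambda$, normalized so that the Cartan part of $\cA$ acts on it as $i\sum_c\lambda_cA^c$. Let $W$ be a component of $V$ with charge $\omega\neq0$, and assume that no massless scalar has this charge. Suppose that $D'\cdot V'\approx O(\Phi^5)$. Take the $W$ component of this relation and integrate by parts all derivatives acting on the $E_i$. The result is an off-shell identity
\begin{equation}
\sum_i\xi^iE_i=(\cA'\cdot V')_W+\text{total derivative}+O(\Phi^5),
\label{noether}
\end{equation}
in which the $\xi^i$ are local and Lorentz covariant, and every term has charge $\omega$.

Only the scalar components of $\xi$ could have a constant term. The degree-one part of (\ref{noether}) would make the corresponding scalar massless, so there is no such term. At degree two, $\cA'\cdot V'$ contains no fermions. The linear part $\xi_1$ of $\xi$ is therefore a (complex) symmetry of the free fermion action. It maps a free wave to a free wave with the same momentum, and hence the same mass, but with charge shifted by $-\omega$.

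We evaluate (\ref{noether}) on a multi-wave configuration of the kind used to generate tree amplitudes~\cite{pert}. Treating the fermions and their conjugates as independent, set them equal to a sum of four free waves $\sum_r\eta_ru_re^{-ip_r\cdot x}$, with anticommuting $\eta_r$ and $\sum_rp_r=0$. Let waves $1,2$ be incoming and $3,4$ outgoing. Put $k=p_1+p_2$, take $s=k^2$ above all thresholds and squared masses, and take a generic scattering angle.

Set the bosons equal to the solution of their equations at order $\eta^2$. This solution exists because no propagator is singular and the sources of the gauge fields are conserved. Write $\cO_{rr'}$ for the coefficient of $\eta_r\eta_{r'}$ in an operator $\cO$, and $\cO_{1234}$ for that of $\eta_1\eta_2\eta_3\eta_4$. The former vanishes unless the charges of the two waves add up to that of $\cO$.

For the bosons $E_i$ is of order $\eta^4$ and $\xi^i$ of order $\eta^2$, so they drop out of (\ref{noether}). For the fermions $E_i$ is of order $\eta^3$. The total derivative does not contribute, because the total momentum is zero. We are left with
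\begin{equation}
\Big[\sum_{\text{fermions}}\xi_1^iE_i\Big]_{1234}=\big[(\cA'\cdot V')_W\big]_{1234}.
\label{ward}
\end{equation}

To use this identity we need some kinematics. Lorentz covariance and the Dirac equation give, for any vector operator,
\begin{equation}
\cO^\mu_{12}=\bar v(p_2)\big[\gamma^\mu(f_LP_L+f_RP_R)+(p_1-p_2)^\mu(d_LP_L+d_RP_R)\big]u(p_1)+k^\mu(\cdots),
\label{ff}
\end{equation}
and likewise for the pair $3,4$.\footnote{For Weyl fields we keep only the structures that do not vanish identically.} The four form factors $f_{L,R}$, $d_{L,R}$ are polynomials in $s$ for a local fermion bilinear, and rational functions in general.

In the rest frame of $k$, the spatial parts of the four structures are linearly independent functions of the spins. Indeed, a component orthogonal to $\mathbf p_1$ has the spin-summed square
\begin{equation}
\tfrac12|f_R+f_L|^2\big[s-(m_1-m_2)^2\big]+\tfrac12|f_R-f_L|^2\big[s-(m_1+m_2)^2\big],
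\end{equation}
which vanishes only if $f_L=f_R=0$. The spin-summed square of $\bar v(d_LP_L+d_RP_R)u$ is the same expression with $f\to d$ and the two square brackets interchanged.

This leads to the following rule. \emph{Suppose that $\sum_\alpha\cO^\alpha_{12}\cdot\tilde\cO^\alpha_{34}$, plus similar products of scalar operators, vanishes for all spins and generic angles. Choose any one form factor $f$ for the first pair and any one $\tilde f$ for the second. Then}
\begin{equation}
\sum_\alpha f^\alpha(s)\tilde f^\alpha(s)=0\qquad\text{identically in }s.
\label{rule}
\end{equation}
For the proof, rotate the first pair by $R\in SO(3)$ in the rest frame of $k$. The scalars and the time components do not change. So, by continuity, $\sum_\alpha(R\vec\cO^{\,\alpha}_{12})\cdot\vec{\tilde\cO}{}^{\,\alpha}_{34}$ is the same for all $R$, and averaging over $R$ shows that it is zero. Rotations span all $3\times3$ matrices, so the sum of the tensor products of the spatial parts vanishes. Linear independence gives (\ref{rule}) at large $s$, and rationality gives it for all $s$.

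\medskip
We can now state the general form of (II). \emph{Let $W$ have mass $M$ and charge $\omega$, and let no massless scalar have that charge. Suppose that there are fermion species $\chi$, $\psi_3$, $\psi_4$ (antiparticles count as species), with charges $\lambda$, $\lambda_3$, $\lambda_4$, such that:}
\begin{itemize}
\item[(a)] \emph{$\lambda_3+\lambda_4=\omega$, and the $W$ couples on shell to this pair, meaning that one of the four form factors of its source $K$ is nonzero at $s=M^2$;}
\item[(b)] \emph{$\lambda\cdot\omega\ne0$, and none of $\lambda_3\pm\lambda$, $\lambda_4\pm\lambda$ is zero or a root of $H$;}
\item[(c)] \emph{none of the three species has the same mass as a fermion whose charge differs from its own by $\pm\omega$.}
\end{itemize}
\emph{Then the multiplet containing $W$ has order at most four for every choice of fields.}

Suppose otherwise, and let the four waves be $\chi$, $\bar\chi$, $\psi_3$, $\psi_4$. By (c), $\xi_1$ annihilates each of them, so the left-hand side of (\ref{ward}) is zero.

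On the right-hand side, every component of $\cA'$ has a charge that is zero or a root. By (b), $\cA'$ vanishes on the mixed pairs. It also vanishes on the pair $3,4$, because $\omega$ is not a root. If it were, $\lambda\cdot\omega\ne0$ would place $\chi$ in a nontrivial multiplet of the corresponding $SU(2)$, contrary to (c). Only the pair $1,2$ remains, and (\ref{ward}) becomes
\begin{equation}
\Big(\sum_c\omega_cA'^c\Big)_{12}\cdot W'_{34}=0 .
\label{prod}
\end{equation}

Gauge invariance fixes the forward matrix element of the source of $\sum_c\omega_cA^c$ to be proportional to $(\lambda\cdot\omega)\,p^\mu$. At least one of its four form factors is therefore nonzero at $s=0$, and the corresponding form factor of the gauge field has a pole there. The terms added in (\ref{basis}) contribute only polynomials and massive propagators, which cannot cancel this pole. In the same way, by (a), some form factor of $W'_{34}$ has a pole at $s=M^2$. By (\ref{rule}) and (\ref{prod}), the product of these two nonzero rational functions vanishes. This is a contradiction.\footnote{Only the two poles were used. The conclusion therefore holds for any local connection and any covariant local interpolating field for the $W$, including those whose linear terms contain derivatives.}

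For $H=SU(3)\times U(1)$ take $\chi=e$, $\psi_3=t$ and $\psi_4=\bar b$. Condition (a) follows from the nonvanishing of the $t\to bW$ amplitude. Condition (b) holds because the electron is charged and a quark--lepton pair has fractional electric charge. Condition (c) holds for the observed masses. Together with the converse proved earlier, this establishes (II).

\medskip
For (III) we must allow degenerate masses, so the left-hand side of (\ref{ward}) has to be computed. We assume $g,g',v\neq0$. For a pair of matrices $t=(t_L,t_R)$ in flavor and isospin, write $J^\mu[t]=\bar\psi_L\gamma^\mu t_L\psi_L+\bar\psi_R\gamma^\mu t_R\psi_R$. The electroweak gauge couplings of the fermions are
\begin{equation}
\cL\supset-eA\cdot J[q]-\frac{e}{s_wc_w}Z\cdot J[z]-\frac g{\sqrt2}\big(W\cdot J[\tau_+]+W^\dagger\cdot J[\tau_-]\big).
\label{SM}
\end{equation}
Here $q$ is the electric charge, $z=(T_3-s_w^2q,\,-s_w^2q)$ and $\tau_\pm=(T_\pm,0)$, while $s_w$ and $c_w$ are the sine and cosine of the weak angle. The free fermion Lagrangian is $\bar\psi\cK\psi$, with $\cK=\psl-mP_R-m^\dagger P_L$ and $m=\mathrm{diag}(m_u,m_d,m_\nu,m_e)$.

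Suppose that the order exceeds four. We will use waves of zero total lepton number, so only the part of $\xi_1$ that conserves lepton number enters. By color invariance it does not mix quarks with leptons or with antiquarks. It thus has the form $\delta\psi=U\psi$, $\delta\bar\psi=-\bar\psi\tilde U$, where $U$ and $\tilde U$ are polynomials in $\psl$ with chiral matrix coefficients. Invariance of the free action means $\cK U=\tilde U\cK$.

Divide by $\cK$, writing $U=Q+r\cK$ and $\tilde U=\tilde Q+\cK\tilde r$ with $Q$, $\tilde Q$ constant. Then $\cK Q-\tilde Q\cK=\cK(\tilde r-r)\cK$. The left side has degree at most one in $p$, while the right side is zero or has degree at least two. So both vanish. With $Q=Q_LP_L+Q_RP_R$, this gives $\tilde Q=Q_LP_R+Q_RP_L$, $Q_Lm=mQ_R$ and $Q_Rm^\dagger=m^\dagger Q_L$. Hence
\begin{equation}
[Q_L,mm^\dagger]=0 .
\label{comm}
\end{equation}
The charge of (\ref{noether}) requires $[q,Q]=-Q$, and so $[T_3,Q_L]=-Q_L$. On free waves $\xi_1$ acts as $Q$. The left-hand side of (\ref{ward}) is therefore the variation of the fermion couplings under $Q$, in which $\delta J[t]=J\big[[t,Q]\big]$.

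Let $3,4$ be any quark--antiquark pair with the charge of the $W$, and let $1,2$ be a charged lepton $\chi$ and its antiparticle. No boson is sourced by a mixed pair. Up to a product of scalars from Higgs exchange, (\ref{ward}) reads
\begin{equation}
-eA_{12}\cdot J_{34}\big[[q,Q]\big]-\frac{e}{s_wc_w}Z_{12}\cdot J_{34}\big[[z,Q]\big]-\frac g{\sqrt2}J_{12}\big[[\tau_+,Q]\big]\cdot W_{34}=ieA'_{12}\cdot W'_{34}.
\end{equation}
Apply (\ref{rule}) with $f_R$ for the first pair and $f_L$ for the second. The third term drops out, since $[\tau_+,Q]$ is left-handed. The $f_R$ form factors of $A_{12}$ and $Z_{12}$ are $-eq_\chi/s$ and $eq_\chi s_w/[c_w(s-M_Z^2)]$. Also $[q,Q]_L=-Q_L$ and $[z,Q]_L=-c_w^2Q_L$. We obtain
\begin{equation}
\frac{e^2q_\chi M_Z^2}{s\,(s-M_Z^2)}\,Q_L=ie\,a(s)\,w(s).
\label{key}
\end{equation}
Here $a(s)$ is the $f_R$ form factor of $A'_{12}$, and $w(s)$ is the quark matrix of $f_L$ form factors of $W'_{34}$. By (\ref{basis}),
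\begin{equation}
a(s)=-\frac{eq_\chi}{s}+(\text{regular at }s=0),\qquad
w(s)=-\frac{g}{\sqrt2}\,\frac{T_-}{s-M_W^2}+\text{polynomial}.
\end{equation}

Since $a$ is not identically zero, (\ref{key}) makes $w(s)$ a scalar function times $Q_L$. Its residue at $M_W^2$ shows that $T_-$ is a multiple of $Q_L$ in the quark sector. By (\ref{comm}), $T_-$ commutes with $mm^\dagger$ there, which is the first condition in (\ref{cust}). Interchanging the roles of quarks and leptons gives the second. If (\ref{cust}) fails, the order is therefore at most four, and by (I) this value is attained.

Conversely, assume (\ref{cust}). By the polar decomposition, unitary rotations of the right-handed fields make $m_u=m_d$ and $m_\nu=m_e$. Arrange the Higgs doublet and its conjugate in a $2\times2$ matrix $\Sigma$. The hypercharge field $B$ couples to $\Sigma$ and to the right-handed doublets through the generator $T_3$ of $SU(2)_R$. Its remaining coupling, to half of baryon minus lepton number, commutes with $SU(2)_R$.

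Replace $g'BT_3$ by an external $SU(2)_R$ connection. The action becomes invariant under local $SU(2)_R$ transformations, with $B$ inert. Its derivative with respect to that connection is then covariantly conserved by the equations of $\Sigma$ and $\psi_R$. Set the connection back to $g'BT_3$, take the charged component, and go to the unitary gauge.\footnote{The Goldstone equations are local combinations of the others, by gauge invariance and because $v+h$ is invertible as a power series.} The result is $(\partial+ieA')\cdot W'\approx0$, with
\begin{equation}
W'_\mu=\Big(1+\frac hv\Big)^2W_\mu+\frac{g}{\sqrt2M_W^2}\,\bar\psi_R\gamma_\mu T_-\psi_R,\qquad
A'=\frac{g'}{e}B=A-\frac{s_w}{c_w}Z .
\end{equation}
This has the form (\ref{basis}), and (III) is proved. As a check, these fields satisfy (\ref{key}) with $Q_L=igT_-/(\sqrt2M_W^2)$, which is also the value given by the Noether identity.

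\medskip
The fields of (I) allow one to drop divergence terms without assuming that the fermions are light. Let $X$ be at least quadratic in the boson fields, as it is for a triple gauge coupling. In a tree diagram with only external fermions, $X$ needs at least four of them and the right-hand side of (\ref{quartic}) needs four more. One insertion of $X\,D'\cdot W'$ therefore does not affect $e^+e^-\to4$ fermions at tree level, whatever the top mass. The rest of the Lagrangian must of course be written in the same fields. The redefinitions contain inverse powers of $M_W$ and $M_Z$, and they relocate the effects of the fermion masses without reducing the number of independent couplings.

Note finally that the restriction to one insertion is needed even for the $Z$. If $X$ contains $Z$ only through $Z_{\mu\nu}$, the shift $Z\to Z+\kappa\,\partial X/M^2$ shows that adding $\kappa X\,\partial\cdot Z$ to (\ref{normal}) is exactly equivalent to adding $-\kappa^2(\partial X)^2/(2M^2)$.

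\end{document}
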